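\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[linesnumbered,ruled]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Val}{\operatorname{Val}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Envy-free Contracts with Sparse Interests:\\ Optimal Time for Two, No Approximation for Three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study envy-free contracts for agents who are interested in few tasks. Chen, Chen and Yamashita showed, through optimization over perfect graphs, that welfare can be maximized in polynomial time for unit-demand agents with at most two interests. We give a combinatorial algorithm that uses $O(n\log n)$ arithmetic operations for $n$ agents, and we prove that this bound is optimal. The algorithm needs no assumption on demands and maximizes revenue as well as welfare. With three interests, neither objective can be approximated in polynomial time, even within an exponential factor. This holds unless $\mathrm P=\mathrm{NP}$ when agents may take two or more tasks, and unless $\mathrm{FPT}=\mathrm W[1]$ for unit-demand agents. As a consequence of the algorithm, the two-interest envy-free pricing problem of Chen and Deng is also solvable in $O(n\log n)$ operations.
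\end{abstract}

\section{Introduction}

A principal who cannot observe effort has to pay for results. When she delegates several tasks to several agents, those payments invite comparison: a share of the reward that barely motivates one agent may look generous to another. In the model of \citet{CCL25}, the principal must therefore offer \emph{envy-free} (EF) contracts, under which no agent would rather have the tasks and payments of someone else. Optimal EF contracts are hard to approximate in general.

\citet{CCY26} asked what happens when every agent is \emph{interested} in only a few tasks, meaning that only a few tasks have an expected reward above the agent's cost. Their main theorem states that welfare can be maximized in polynomial time if every agent has at most two interests and can receive at most one task. The algorithm solves a sequence of linear programs for each possible assignment, builds a conflict graph, and finds a maximum-weight independent set by the ellipsoid method. The analysis uses the Strong Perfect Graph Theorem. For three interests, they prove that exact welfare maximization is NP-hard.

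These results leave open whether unit demand is needed, whether revenue is tractable too, how fast two-interest instances can be solved, and how well three-interest instances can be approximated. We answer all four questions.

\subsection{Our Results and Proof Strategy}

Throughout, there are $n$ agents and $m$ tasks. The \emph{demand} of an agent is the largest number of tasks it may receive.

\paragraph{An optimal algorithm for two interests.} Our main result strengthens the theorem of \citet{CCY26} in its hypothesis, its objective and its running time.

\medskip
\noindent\textbf{Theorem 1. (Theorems~\ref{thm:main} and~\ref{thm:lower})} \emph{If every agent has at most two interests, then for arbitrary demands an EF outcome of maximum welfare, or of maximum revenue, can be computed with $O(n\log n)$ arithmetic operations and comparisons. Every algebraic computation tree for either problem has depth $\Omega(n\log n)$, even for unit-demand agents.}
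\medskip

We view tasks as vertices and agents as edges. Under cheapest contracts, an agent with positive utility is exactly indifferent between its two tasks. The contracts on a tree of such agents therefore have one degree of freedom. The algorithm grows these trees, raising their contracts until some further agent breaks even, and merges two trees when they select the same agent. When no merge remains, a counting argument shows that only a few unexplored configurations can matter. Each is determined by a linear equation around a cycle.

\paragraph{Inapproximability for three interests.} A third interest rules out even very weak guarantees.

\medskip
\noindent\textbf{Theorem 2. (Theorems~\ref{thm:multi} and~\ref{thm:unit})} \emph{Let all agents have demand $d$ and at most three interests, and fix a constant $c$. Neither welfare nor revenue can be approximated within a factor $2^{(n+m)^c}$ in polynomial time, unless $\mathrm P=\mathrm{NP}$ (for $2\le d\le\infty$) or $\mathrm{FPT}=\mathrm W[1]$ (for $d=1$).}
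\medskip

For comparison, \citet{CCY26} exclude constant factors when both demands and interests are unbounded, and exclude exact algorithms for three interests. We show that it is hard even to decide whether one given assignment occurs in any feasible outcome. For $d\ge2$ this is a short reduction from 3-SAT. For $d=1$, we let the common level of the payments act as the parameter of a parametric shortest path problem, whose digits encode a clique. The assumption $\mathrm{FPT}\ne\mathrm W[1]$ follows from the Exponential Time Hypothesis. We do not know whether $\mathrm P\neq\mathrm{NP}$ suffices for $d=1$.

\paragraph{A consequence for envy-free pricing.} The algorithm also improves the pricing result on which the perfect-graph approach was modeled.

\medskip
\noindent\textbf{Theorem 3. (Corollary~\ref{cor:pricing})} \emph{Revenue-maximizing envy-free prices in a unit-demand, unit-supply market can be found with $O(n\log n)$ operations if each of the $n$ buyers values at most two items.}

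\subsection{Related Work}

\paragraph{Fair contract design.} \citet{CCL25} introduced EF contracts, ruled out constant-factor approximations of revenue, and gave algorithms for a constant number of tasks or agents. \citet{CCL26} add subsidies to that model. The closest work is \citet{CCY26}, whose model we use. We also take two ideas from it: to work with least contracts, and that forced assignments form a tree with at most one additional edge. Our proofs do not rely on its lemmas.

\paragraph{Envy-free pricing.} The algorithmic problem is due to \citet{GHK05}. \citet{CD14} solved its two-interest, unit-supply case in polynomial time through perfect graphs and proved NP-hardness for three interests. Extremal equilibrium prices for utilities that are not quasi-linear go back to \citet{DG85}.

\paragraph{Contraction and parametric paths.} Letting each component choose its best edge, contracting on a conflict and adjusting weights is the scheme of the optimum branching algorithm \citep{CL65,Edm67}. The recursion in Section~\ref{sec:unit} is a variant of the construction of parametric shortest path instances with $n^{\Omega(\log n)}$ breakpoints by \citet{Car83} and \citet{MS01}; see also \citet{GR19}. We add a soundness property that holds for all values of the parameter, a clique test, and the embedding into contracts.

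\section{Model}

There are a set $\mathcal A$ of agents and a set $\mathcal T$ of tasks. If agent $i$ exerts effort on task $j$, it pays a cost $c_{i,j}\ge0$, and with probability $p_{i,j}$ the principal earns the reward $r_j\ge0$. The contract $\alpha_j\in[0,1]$ is the share of that reward paid to the agent. Write
\[
q_{i,j}=p_{i,j}r_j,\qquad U_{i,j}(\alpha_j)=\alpha_jq_{i,j}-c_{i,j},\qquad W_{i,j}=q_{i,j}-c_{i,j}.
\]
Agent $i$ has a demand $d_i\in\{1,2,\dots\}\cup\{\infty\}$. An \emph{outcome} $(S,\alpha)$ consists of contracts and of disjoint bundles $S_i\subseteq\mathcal T$ with $|S_i|\le d_i$. Tasks may stay unassigned. The outcome is \emph{feasible} if
\begin{align}
U_{i,j}(\alpha_j)&\ge0&&\text{for all $i$ and $j\in S_i$},\tag{Effort}\\
\sum_{j\in S_i}U_{i,j}(\alpha_j)&\ge\sum_{j\in S_{i'}}\max\{U_{i,j}(\alpha_j),0\}&&\text{for all $i\ne i'$}.\tag{EF}
\end{align}

\paragraph{Objectives.} Assigning $j$ to $i$ contributes $W_{i,j}$ to the \emph{welfare} and $(1-\alpha_j)q_{i,j}=W_{i,j}-U_{i,j}(\alpha_j)$ to the \emph{revenue}. In a feasible outcome, the second contribution lies between zero and the first.

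\paragraph{Interests.} Agent $i$ is \emph{interested} in $j$ if $W_{i,j}>0$. Its \emph{list} $L_i$ is the set of these tasks, and an instance is \emph{$k$-interest} if all lists have size at most $k$. For $j\in L_i$, the \emph{break-even share} is $\tau_{i,j}=c_{i,j}/q_{i,j}$.

A task outside $L_i$ never gives $i$ positive utility. If a feasible outcome assigns it to $i$, it yields zero utility, welfare and revenue, and the assignment can be deleted. So we assign only listed pairs, and the input describes only those pairs. In our constructions, all unspecified probabilities and costs are zero.

\section{Hardness for Agents Who Take Several Tasks}

We begin with the simpler of the two reductions.

\begin{theorem}\label{thm:multi}
Fix $2\le d\le\infty$ and an integer $c\ge1$. Unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm approximates welfare or revenue within a factor $2^{(n+m)^c}$ on $3$-interest instances in which all demands equal $d$.
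\end{theorem}

Both reductions build a \emph{gap instance}. It has a parameter $\eta\in(0,1/8]$, on which $n$ and $m$ do not depend, and a distinguished agent--task pair. Every other pair has $W_{i,j}\le4\eta$, and one of two cases holds.
\begin{itemize}
\item \textsf{Yes case}: some feasible outcome has revenue at least $1/2$.
\item \textsf{No case}: no feasible outcome contains the distinguished pair.
\end{itemize}
Both optima are at least $1/2$ in the first case and at most $4\eta m$ in the second. The number $\eta=2^{-(n+m)^c}/(16m)$ has polynomially many bits, and with this choice a $2^{(n+m)^c}$-approximation tells the cases apart.

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
We turn a 3-SAT formula into a gap instance.

\emph{Construction.} Call $y_j=\alpha_jr_j/\eta$ the \emph{level} of task $j$. The distinguished pair is $(h,x)$, where $r_x=1$, $p_{h,x}=1$ and $c_{h,x}=\eta$. Every other listed pair has probability $\eta$ and cost $\eta^2\theta$ for some \emph{threshold} $\theta$. Its utility is thus $y_j-\theta$ in units of $\eta^2$.
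\begin{itemize}
\item Clause $t$ has three literal tasks $J_{t,1},J_{t,2},J_{t,3}$ and a task $Q_t$, all with reward $6\eta$. Agent $a_t$ has thresholds $0,4,1$ on $x,J_{t,1},Q_t$. Agent $a'_t$ has thresholds $0,4,4$ on $Q_t,J_{t,2},J_{t,3}$.
\item Each pair $\{J,J'\}$ of literal tasks with complementary literals has three new tasks $P,P',G$ with reward $3\eta$, and two new agents. Agent $b$ is interested in $J,P,G$, and agent $b'$ in $J',P',G$, all with threshold $0$.
\end{itemize}

\emph{Yes case.} Given a satisfying assignment, select a true literal in each clause. Give $x$ to $h$ at level $1$, which earns revenue $1-\eta$. If the first literal of clause $t$ is selected, give $J_{t,1}$ to $a_t$ at level $5$. Otherwise give $Q_t$ to $a_t$ at level $2$ and the selected literal task to $a'_t$ at level $6$. Neither $h$ nor any clause agent is envious.

In each complementary pair, give $P$ to $b$ and $P'$ to $b'$ at level $3$. At most one of $J,J'$ is assigned. If it is $J$, say, also give $G$ to $b$ at level $3$. Then $b$ has utility $6$ and values the bundle containing $J$ at no more than $6$. Agent $b'$ has utility $3$ and values the bundle of $b$ at $3$. The outcome is feasible.

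\emph{No case.} Suppose a feasible outcome gives $x$ to $h$. Then $y_x\ge1$, so $a_t$ needs positive utility and holds $J_{t,1}$ or $Q_t$. If it holds $Q_t$, then $y_{Q_t}\ge1$, so $a'_t$ holds $J_{t,2}$ or $J_{t,3}$. Thus every clause has a literal task that a clause agent holds at level at least $4$.

If two of these tasks were complementary, their agents $b$ and $b'$ would both need utility at least $4$. The levels of $P$ and $P'$ are at most $3$, so both would need $G$, which is impossible. The literals of these tasks can therefore all be made true, and the formula is satisfiable.
\end{proof}

\section{An Optimal Algorithm for $2$-interest Instances}

We solve the problem for every objective of the form
\[
\Val(S,\alpha)=\sum_{i}\sum_{j\in S_i}\bigl(w_{i,j}-\mu_iU_{i,j}(\alpha_j)\bigr),\qquad w_{i,j}\in\mathbb R,\quad\mu_i\ge0.
\]
Welfare is the case $w=W$, $\mu\equiv0$, and revenue is the case $w=W$, $\mu\equiv1$.

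\begin{theorem}\label{thm:main}
In a $2$-interest instance with arbitrary demands, a feasible outcome maximizing $\Val$ can be computed with $O(n\log n)$ arithmetic operations and comparisons. For rational input, all intermediate numbers have polynomial bit length.
\end{theorem}

Discard the tasks that are on no list, so that $m\le2n$. For each task $j$, add a \emph{guard}: an agent with list $\{j\}$, with $q=c=\tau=1$, and with $w=\mu=0$. Guards are never envious, and deleting an assignment to a guard preserves feasibility and value. The optimum is therefore unchanged. There are now at most $4n$ listed pairs.

We regard an agent $i$ with $L_i=\{j,k\}$ as an edge between $j$ and $k$. Its \emph{indifference equation} is
\[
U_{i,j}(\alpha_j)=U_{i,k}(\alpha_k).
\]
This makes either share a strictly increasing affine function of the other. Hence the real solutions of the equations of a tree of agents form a \emph{line}, along which all coordinates strictly increase together.

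\paragraph{Balanced outcomes.} We first replace the EF inequalities by these equations.

\begin{definition}
An agent $i$ is \emph{passive} in an outcome if $U_{i,j}(\alpha_j)\le0$ for all $j\in L_i$. It is \emph{active} if $L_i=\{j,k\}$, it holds exactly one of the two tasks, and $U_{i,j}(\alpha_j)=U_{i,k}(\alpha_k)>0$. An outcome is \emph{balanced} if it satisfies (Effort), unassigned tasks have share zero, and every agent is active or passive.
\end{definition}

Call an optimal outcome \emph{cheapest} if it minimizes $\sum_j\alpha_j$ among optimal outcomes. One exists, because each allocation has a compact set of feasible contracts.

\begin{lemma}\label{lem:balanced}
Every balanced outcome is feasible. Every cheapest optimal outcome is balanced.
\end{lemma}
\begin{proof}
A passive agent values every bundle at zero. An active agent values any other bundle at no more than the utility of the listed task it does not hold, which equals its own utility. This proves the first claim.

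For the second, note that lowering a share never decreases $\Val$ and can only violate constraints of the agent holding that task. In particular, unassigned tasks have share zero. An agent with an empty bundle is passive by (EF). An agent $i$ that holds its entire list values all other bundles at zero, so $\alpha_j=\tau_{i,j}$ on $L_i$, and $i$ is passive. Finally, suppose $L_i=\{j,k\}$ and $S_i=\{j\}$. The constraints of $i$ amount to $U_{i,j}(\alpha_j)\ge\max\{U_{i,k}(\alpha_k),0\}$. Equality holds, since otherwise $\alpha_j$ could be lowered. So $i$ is active or passive.
\end{proof}

An outcome is \emph{on} $X\subseteq\mathcal T$ if it assigns no task outside $X$. To \emph{restrict} an outcome to $X$, delete the other assignments and set their shares to zero.

\begin{lemma}\label{lem:split}
(i) If no active agent of a balanced outcome has exactly one of its tasks in $X$, then the restriction to $X$ is balanced.
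(ii) A union of balanced outcomes on disjoint task sets is balanced, provided that it respects the demands. Its value is the sum of their values.
\end{lemma}
\begin{proof}
In (i), active agents with both tasks in $X$ stay active, and all other agents are passive afterwards. In (ii), an agent that is active in one part has positive shares on both of its tasks. Both tasks then belong to that part, so the agent is active in the union. An agent that is passive in all parts is passive in the union. Finally, $\Val$ is a sum over assignments.
\end{proof}

\paragraph{Clusters.} The algorithm maintains a partition of $\mathcal T$ into \emph{clusters} and a vector $\ell\ge0$ of shares. Each cluster $C$ has a spanning tree, whose edges are its \emph{inner agents}. A \emph{port} of $C$ is a pair $(i,j)$ such that $j\in C\cap L_i$ and $i$ is not an inner agent of $C$. The port is \emph{tight} if $\ell_j=\tau_{i,j}$. We keep the following invariants.
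\begin{itemize}
\item[(I1)] At $\ell$, every inner agent is indifferent and has nonnegative utility.
\item[(I2)] Every port $(i,j)$ has $\ell_j\le\tau_{i,j}$.
\end{itemize}
The guards ensure that every cluster has ports and that $\ell\le1$.

A \emph{low outcome} of $C$ is a balanced outcome on $C$ with $\alpha\le\ell$. It \emph{uses} the port $(i,j)$ if it assigns $j$ to $i$. By (I2) and (Effort), it can use only tight ports. We store numbers $z_C$ and $v_C(\pi)$ with the following meaning.
\begin{itemize}
\item[(I3)] The largest value of a low outcome of $C$ that uses no port is $z_C$. For each tight port $\pi$, the largest value of a low outcome that uses $\pi$ is $v_C(\pi)$, and it is attained by one that uses no other port.
\end{itemize}
A cluster with tight ports \emph{chooses} one that maximizes $v_C$, denoted $\pi_C$. Put $b_C=\max\{z_C,v_C(\pi_C)\}$. By (I3), $b_C$ is the largest value of any low outcome, and it is attained without any port other than $\pi_C$.

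Initially each task $j$ is a cluster, with $\ell_j=\min_{i:j\in L_i}\tau_{i,j}$, $z_{\{j\}}=0$, and $v_{\{j\}}(i,j)=w_{i,j}$ for its tight ports. The invariants hold.

\begin{lemma}\label{lem:high}
Suppose a balanced outcome has $\alpha_j>\ell_j$ for some task $j$ of a cluster $C$. Then this holds for all tasks of $C$, all of them are assigned, and all inner agents of $C$ are active.
\end{lemma}
\begin{proof}
Let $i$ be an inner agent with $L_i=\{j,k\}$. By (I1), $U_{i,j}(\alpha_j)>U_{i,j}(\ell_j)=U_{i,k}(\ell_k)\ge0$. So $i$ is active and $\alpha_k>\ell_k$. Repeat this along the tree. Tasks with positive shares are assigned.
\end{proof}

\paragraph{Merging and raising.} Suppose two clusters $A\ne B$ choose the same agent, say $\pi_A=(e,j)$ and $\pi_B=(e,k)$. We \emph{merge} them into $C=A\cup B$ by making $e$ an inner agent. We leave $\ell$ unchanged and set
\begin{equation}\label{eq:merge}
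\begin{aligned}
z_C&=\begin{cases}\max\{b_A+z_B,\ z_A+b_B\}&\text{if }d_e=1,\\ b_A+b_B&\text{if }d_e\ge2,\end{cases}\\
v_C(\pi)&=\begin{cases}v_A(\pi)+b_B&\text{for tight ports $\pi\ne\pi_A$ of }A,\\ v_B(\pi)+b_A&\text{for tight ports $\pi\ne\pi_B$ of }B.\end{cases}
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:merge}
Merging preserves the invariants.
\end{lemma}
\begin{proof}
Agent $e$ has utility zero on both tasks, so (I1) holds. The ports of $C$ are those of $A$ and $B$ other than $\pi_A$ and $\pi_B$, so (I2) holds.

In a low outcome of $C$, every agent joining $A$ to $B$ is passive. By Lemma~\ref{lem:split}(i), the outcome splits into low outcomes of $A$ and of $B$. If it uses a port $\pi\neq\pi_A$ of $A$, its value is therefore at most $v_A(\pi)+b_B$. Conversely, take an outcome attaining $v_A(\pi)$ with no other port, and one attaining $b_B$ with no port other than $\pi_B$. They assign tasks to disjoint sets of agents. Their union is a low outcome of $C$ that attains the bound and uses no port of $C$ except $\pi$. Ports of $B$ are symmetric.

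A low outcome of $C$ uses no port exactly when its two parts use at most $\pi_A$ and $\pi_B$, respectively. Any two such parts can be combined, unless both use $e$ and $d_e=1$. This gives the formula for $z_C$.
\end{proof}

If the merged cluster $C$ has no tight port, we \emph{raise} it: we move $\ell|_C$ up the line of its tree until some port becomes tight. For $j\in C$, let $\Phi_C(j)$ be the total weight $w$ of the allocation that gives every inner agent its endpoint farther from $j$. This allocation covers $C\setminus\{j\}$. Let $\rho_C$ be the sum, over the inner agents $i$, of $\mu_i$ times the utility of $i$ at the new $\ell$. By indifference, $\rho_C$ does not depend on which endpoints these agents hold. We keep $z_C$, and for each tight port we set
\begin{equation}\label{eq:raise}
v_C(i,j)=w_{i,j}+\Phi_C(j)-\rho_C.
\end{equation}

\begin{lemma}\label{lem:raise}
Raising preserves the invariants.
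\end{lemma}
\begin{proof}
Only (I3) needs proof. The outcomes that were low before remain low, and they use no port because no port was tight. Consider an outcome that is low now but was not before. Apply Lemma~\ref{lem:high} with the old $\ell$. All tasks of $C$ are assigned, each of the $|C|-1$ inner agents holds exactly one, and $\alpha|_C$ lies on the line. So exactly one port $(i,j)$ is used. For the new $\ell$ we have $\alpha_j\ge\tau_{i,j}\ge\ell_j\ge\alpha_j$. Hence this port is tight and $\alpha|_C=\ell|_C$.

The inner agents cover $C\setminus\{j\}$. By induction from $j$ outwards, each holds its endpoint farther from $j$. The outcome is thus determined by the port, and its value is~\eqref{eq:raise}. Conversely, every tight port defines such an outcome. It is balanced, because the inner agents have positive utility after the raise and all other agents are passive.
\end{proof}

\paragraph{When no merge remains.} Suppose now that every cluster has chosen a port and no two clusters have chosen the same agent. A cluster $C$ \emph{owns} its inner agents and the agent of $\pi_C$. It owns exactly $|C|$ agents, and no agent has two owners.

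The \emph{skeleton} is the multigraph on $\mathcal T$ formed by the owned agents that have two listed tasks. Its connected components are the \emph{regions}. A region is a union of clusters and has no more edges than vertices, so it contains at most one cycle. Two parallel edges count as a cycle.

Let $R$ be a region with a cycle. Suppose that the indifference equations of its skeleton edges have a unique solution $\beta\in\mathbb R^R$, and that all agents on the cycle have positive utility at $\beta$. Keep only the edges with positive utility at $\beta$, and let $X$ be the vertex set of the component containing the cycle. There are exactly two ways to give the edges of this component distinct endpoints: orient the cycle in either direction, and give every other edge its endpoint farther from the cycle. Take either allocation, with shares $\beta$ on $X$ and zero elsewhere. We call it a \emph{cyclic candidate} of $R$ if it is a balanced outcome and $X$ is a union of clusters. Regions that fail the suppositions above have no cyclic candidate.

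\begin{lemma}\label{lem:structure}
A cheapest optimal outcome is a union of at most one cyclic candidate per region and of low outcomes of the clusters that these candidates do not cover.
\end{lemma}
\begin{proof}
The outcome $(S,\alpha)$ is balanced by Lemma~\ref{lem:balanced}. Call a cluster \emph{high} if $\alpha>\ell$ on it, and let $H$ be the union of the high clusters. By Lemma~\ref{lem:high}, $\alpha\le\ell$ outside $H$.

Consider an active agent $i$ that is inner to no cluster. Each $k\in L_i$ has $\alpha_k>\tau_{i,k}\ge\ell_k$ by (I2), so $L_i\subseteq H$. The chosen agent of a high cluster is of this kind, since its chosen port is tight. The high clusters therefore own $|H|$ active agents, each with both tasks in $H$. These agents hold all of $H$. No other agent can hold a task of $H$, so \emph{every other active agent is inner to a cluster that is not high}.

By Lemma~\ref{lem:split}(i), the outcome splits into low outcomes of the clusters outside $H$ and balanced outcomes on the sets $X=H\cap R$, where $R$ ranges over the regions. Fix a nonempty $X$, and consider the graph on $X$ formed by the agents that its clusters own. Each component is a union of clusters and has as many edges as vertices, so it contains a cycle. Since $R$ has at most one cycle, this graph is connected and contains the cycle of $R$.

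The vector $\alpha|_X$ satisfies the indifference equations of this graph. It extends along the remaining tree edges to a solution $\beta$ for all of $R$. A spanning tree of $R$ confines the solutions to a line, so either $\beta$ is the only solution or the whole line consists of solutions. In the second case, move $\alpha|_X$ slightly down the line. The agents holding tasks in $X$ stay active. Every other agent with a listed task in $X$ is passive and stays so. The outcome remains balanced, its value does not decrease, and its sum of shares decreases. This is a contradiction.

So $\beta$ is unique. All other skeleton edges that meet $X$ are passive, and hence have nonpositive utility at $\beta$. Thus $X$ is the set in the definition of cyclic candidates, and the restriction to $X$ is one of them.
\end{proof}

\paragraph{The complete algorithm.} Algorithm~\ref{alg} collects these steps.

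\begin{algorithm}[ht]
\caption{An optimal EF outcome for two interests}\label{alg}
Make every task a cluster, and let it choose a port\;
\While{two clusters choose the same agent}{
Merge them into $C$ using \eqref{eq:merge}\;
If $C$ has no tight port, raise it using \eqref{eq:raise}\;
Let $C$ choose a port\;
}
For each cluster $C$, recover a low outcome $O_C$ of value $b_C$ that uses no port other than $\pi_C$\;
\ForEach{region $R$}{
Form the union of the $O_C$ over all clusters $C\subseteq R$\;
For each cyclic candidate of $R$, form its union with the $O_C$ of the clusters of $R$ that it does not cover\;
Keep the best of these at most three outcomes\;
}
\Return the union over all regions, with assignments to guards deleted\;
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Correctness.} The invariants hold by Lemmas~\ref{lem:merge} and~\ref{lem:raise}. Each $O_C$ and each cyclic candidate assigns tasks only to agents owned by the clusters it covers. No agent therefore receives tasks in two parts of the final union, which is feasible by Lemmas~\ref{lem:split} and~\ref{lem:balanced}. It is optimal by Lemma~\ref{lem:structure}, because no low outcome of $C$ has value above $b_C$.

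\emph{Data structures.} Parametrize the line of each cluster by the share $t$ of one of its tasks. The cluster stores the following:
\begin{itemize}
\item the current $t$, the number $z_C$, and each share and $\rho_C$ as affine functions of $t$;
\item the numbers $\Phi_C(j)$, relative to a common additive offset;
\item a min-heap of its non-tight ports, keyed by the value of $t$ at which they become tight;
\item a max-heap of its tight ports, keyed by $v_C$ relative to a common additive offset, with $\pi_C$ on top.
\end{itemize}
We use Fibonacci heaps \citep{FT87}, in which insertion and finding the top take amortized time $O(1)$, and removing the top takes amortized time $O(\log n)$.

The \emph{size} of a cluster is the number of listed pairs whose task it contains. To merge $A$ and $B$ along $\pi_A=(e,j)$ and $\pi_B=(e,k)$, first remove these two ports. For $x\in A$ we have
\[
\Phi_C(x)=\Phi_A(x)+w_{e,k}+\Phi_B(k),
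\]
and symmetrically for $x\in B$. So on each side both $\Phi$ and $v$ change by a constant. Let $A$ be the cluster of larger size. We keep its parameter and update its two offsets. The equation of $e$ expresses the parameter of $B$ as an affine function of that of $A$. Using it, we rewrite each record of $B$ and insert it into the structures of $A$, in constant time per record. The function $\rho_C$ is the sum of $\rho_A$, the rewritten $\rho_B$, and the term of $e$. To raise a cluster, we remove all ports of minimum key from the min-heap, evaluate~\eqref{eq:raise}, and insert them into the max-heap.

\emph{Cost of the loop.} A record is rewritten only when the size of its cluster at least doubles, hence $O(\log n)$ times. Each port is removed as a top element at most once from each kind of heap. A merge creates only one new choice, so the agents chosen twice can be kept in a queue at constant cost per merge. The loop takes $O(n\log n)$ operations.

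\emph{Recovering the outcome.} Record the merges and the maximizing terms in~\eqref{eq:merge} and in $b_C$, and unfold them from each final cluster. The children of a merge are intervals in a depth-first order of the tasks, so we can tell in constant time which child contains a given port. The unfolding stops at single tasks and at values of the form~\eqref{eq:raise}. For the latter, one traversal of the tree from $\alpha_j=\tau_{i,j}$ gives the allocation and the shares. These trees are disjoint, so all $O_C$ are found in linear time. The candidates of a region are computed and checked in time linear in its size: propagate one unknown along a spanning tree, solve the remaining equation, and inspect the listed pairs of the region.

\emph{Bit length.} Every share function is a composition of at most $m$ input affine maps along a path. Every computed share or min-heap key is the value of such a composition at a break-even share, or at the fixed point of another one. These numbers have polynomial length. All other stored numbers are sums of polynomially many terms, each a product of a bounded number of these and of input numbers.
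\end{proof}

\paragraph{The running time is optimal.} We use the theorem of \citet{Ben83}: an algebraic computation tree that decides membership in a subset of $\mathbb R^s$ with $Q$ connected components has depth $\Omega(\log Q)-O(s)$.

\begin{theorem}\label{thm:lower}
Every algebraic computation tree that computes the optimal welfare, or the optimal revenue, of $2$-interest instances with $n$ unit-demand agents has depth $\Omega(n\log n)$.
\end{theorem}
\begin{proof}
Given $x\in[0,s]^s$, we build an instance with $2s$ agents in $O(s)$ operations. The tasks are $o$ and $P_i,Q_i$ for $1\le i\le s$, all with reward $4s$. On $o$, agent $a_i$ has break-even share $\tau=x_i/(32s^4)$ and welfare $W=s+x_i$, so that $q=W/(1-\tau)\le4s$. It also has $q=1$ on $P_i$. Agent $a'_i$ has $q=3$ on $P_i$ and $q=1$ on $Q_i$. The last three pairs have cost zero.

Let $k_i$ be the number of indices $j$ with $x_j<x_i$. The tasks $P_j,Q_j$ yield welfare at most $3$ together. If $a_i$ holds $o$ and $x_j<x_i$, then $a_j$ must hold $P_j$, and they yield at most $2$. The welfare is thus at most $4s+x_i-k_i$ if $a_i$ holds $o$, and at most $3s$ if $o$ is unassigned.

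Conversely, give $o$ to $a_i$ at its break-even share. If $x_j<x_i$, agent $a_j$ values $o$ at some $u_j\le1/(8s^2)$; give $P_j$ to $a_j$ at share $u_j$ and $Q_j$ to $a'_j$ at share $3u_j$. For all other $j$, give $P_j$ to $a'_j$ at share zero. This outcome is balanced. Its welfare is $4s+x_i-k_i$, and the utilities sum to at most $1/(2s)$. For either objective, therefore,
\[
4s+\max_i(x_i-k_i)-\frac1{2s}\ \le\ \OPT(x)\ \le\ 4s+\max_i(x_i-k_i).
\]
Let $Y$ be the set of $x\in[0,s]^s$ with $\sum_ix_i=\binom s2$ and $\OPT(x)\le4s$. It contains every permutation of $(0,\dots,s-1)$. Each $x\in Y$ has $\sum_ik_i\ge\binom s2-\frac12$. Since $\sum_ik_i$ counts the pairs of unequal coordinates, all coordinates of $x$ are distinct. So the $s!$ permutations lie in different components of $Y$. Membership in $Y$ can be decided from $\OPT(x)$ with $O(s)$ further operations, and Ben-Or's theorem gives the claim.
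\end{proof}

\section{Inapproximability for $3$-interest Instances with Unit Demand}\label{sec:unit}

The proof of Theorem~\ref{thm:multi} uses agents that need two tasks to avoid envy. Unit-demand agents call for a different reduction.

\begin{theorem}\label{thm:unit}
Fix an integer $c\ge1$. Unless $\mathrm{FPT}=\mathrm W[1]$, no polynomial-time algorithm approximates welfare or revenue within a factor $2^{(n+m)^c}$ on $3$-interest instances with unit-demand agents.
\end{theorem}

We reduce from deciding whether a graph $G$ on $\nu$ vertices has a clique of size $\kappa$. This problem is $\mathrm W[1]$-complete \citep{DF95}, so an algorithm with running time $2^{O(\kappa)}\nu^{O(1)}$ would give $\mathrm{FPT}=\mathrm W[1]$. We may assume that $2\le\kappa\le\nu$ and that $G$ has an edge. The first step is a statement about shortest paths alone.

\begin{lemma}\label{lem:paths}
In time $2^{O(\kappa)}\nu^{O(1)}$ one can construct two acyclic digraphs $D_1,D_2$, with unique sources $s_1,s_2$, that share only their unique sink $t$. Out-degrees are at most two, there are no parallel arcs, and each arc has a length $\len_e(\lambda)=\beta_e+\gamma_e\lambda$ with integer coefficients. The distances $\dist_v(\lambda)$ from $v$ to $t$ satisfy the following.
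\begin{itemize}
\item If $G$ has a $\kappa$-clique, then $\dist_{s_1}(\lambda)=\dist_{s_2}(\lambda)$ for some $\lambda\in[0,1]$.
\item Otherwise, $\dist_{s_1}(\lambda)>\dist_{s_2}(\lambda)+1$ for all $\lambda\in[-2,2]$.
\end{itemize}
\end{lemma}
\begin{proof}
Name the vertices of $G$ by $V=\{2,4,\dots,2\nu\}$, and call $0,1,\dots,2\nu+1$ \emph{digits}. Put
\[
N=16\nu,\qquad B=2^\kappa N,\qquad Z=4N^\kappa B,\qquad M=2Z+1.
\]
For a sequence $\delta$ of digits, let $x(\delta)=\sum_{j\ge1}\delta_jN^{-j}$. Then $0\le x(\delta)<1/4$. Throughout, $\lambda\in[-2,2]$.

\emph{Runs and their costs.} A \emph{run} of order $s\le\kappa$ is a word of $2^s-1$ digits. For $s\ge1$, write it as $\sigma=(\sigma',u,\sigma'')$, where $u$ is the middle digit. The middle position has \emph{label} $s$, and the two halves are labeled recursively.

A run is read from a \emph{start} $g$, an integer with $0\le g\le B-(2^s-1)N$. The \emph{register} at a position is $g$ plus the sum of the earlier digits, and it lies in $[0,B]$. Writing $|\sigma'|$ for the digit sum, the halves have the admissible starts $g$ and $g''=g+|\sigma'|+u$. Let $g_j$ and $u_j$ be the register and the digit at the first position labeled $j$, and put
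\[
\Gamma(\sigma,g)=\sum_{j=1}^sN^{-j}g_ju_j\in[0,B/4].
\]
The empty run has cost zero, and the other costs are defined by
\begin{align*}
F(\sigma,g)&=M\bigl(F(\sigma',g)+F(\sigma'',g'')\bigr)+\Delta,\\
\Delta&=4N^s\bigl(\Gamma(\sigma'',g'')-\Gamma(\sigma',g)-u\lambda\bigr)+2u^2.
\end{align*}
Since $u<N/4$, we have $|\Delta|\le4N^\kappa(B/4+N/2)+N^2/8\le Z$.

The \emph{canonical run} $\langle\delta\rangle$ has the digit $\delta_j$ at every position labeled $j$. It satisfies $\Gamma(\langle\delta\rangle,g)=\Gamma(\langle\delta\rangle,0)+g\,x(\delta)$. So if $\sigma'=\sigma''=\langle\delta\rangle$, then
\begin{equation}\label{eq:square}
\Delta=2(u-\xi)^2-2\xi^2+4N^s\,|\langle\delta\rangle|\,x(\delta),\qquad\text{where }\xi=N^s(\lambda-x(\delta)).
\end{equation}
By induction, the cost of a canonical run does not depend on its start. Call a run \emph{near-optimal} if it costs at most $1$ more than the cheapest run of the same order and start.

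\emph{Claim 1. If $\lambda=x(\delta)$ with $\delta\in V^\kappa$, then $\langle\delta_1,\dots,\delta_s\rangle$ is the only near-optimal run of order $s$, from every start.}

We use induction on $s$, the case $s=0$ being trivial. If a half of $\sigma$ differs from $\langle\delta_1,\dots,\delta_{s-1}\rangle$, then the cost of $\sigma$ exceeds that of the claimed run by more than $M-2Z=1$. Otherwise \eqref{eq:square} applies with $\xi=\delta_s+\theta$ and $0\le\theta<1/4$. A middle digit $u\ne\delta_s$ then adds at least $2(1-2\theta)>1$ to the cost.

\emph{Claim 2. For every $\lambda$ and $s$ there is $\delta\in V^s$ such that, from every start, every near-optimal run of order $s$ with all digits in $V$ equals $\langle\delta\rangle$.}

Again use induction. Let $\delta$ be the sequence for order $s-1$, and let $(\sigma',u,\sigma'')$ be such a run of order $s$. If $\sigma''$ were not near-optimal, replacing it by a cheapest run would save more than $M-2Z=1$. Hence $\sigma''=\langle\delta\rangle$. Its cost now does not depend on its start, so the same argument applies to $\sigma'$ and gives $\sigma'=\langle\delta\rangle$. Comparing $u$ with the digits $u\pm1$ in~\eqref{eq:square} yields $|u-\xi|\le3/4$. At most one even number satisfies this, and $\xi$ does not depend on the start. Append that number to $\delta$, or any element of $V$ if no such run exists.

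\emph{The digraphs.} For runs of order $\kappa$ from start $0$, the cost is a sum of one term per position. That term depends only on the position, its register and its digit. It is affine in $\lambda$, with integer coefficients of polynomial length. These runs are therefore the source--sink paths of a layered digraph $E$ on the pairs (position, register), whose last layer is joined to a sink by arcs of length zero.

For $j<j'$, let $E_{j,j'}$ represent in the same way the runs with all digits in $V$ for which $\{u_j,u_{j'}\}$ is an edge of $G$. It suffices to store $u_j$ in the vertices as well. Let $D_1$ be the series composition of all $E_{j,j'}$, and let $D_2$ be that of $\binom\kappa2$ copies of $E$. Delete the vertices on no source--sink path, reduce out-degrees by binary trees with additional arcs of length zero, and identify the two sinks.

If $\delta$ lists a clique, then by Claim 1 the run $\langle\delta\rangle$ is a shortest path in every piece at $\lambda=x(\delta)$. The two distances are then equal. Conversely, if $\dist_{s_1}(\lambda)\le\dist_{s_2}(\lambda)+1$, then every $E_{j,j'}$ contains a near-optimal run. By Claim 2 all these runs equal one $\langle\delta\rangle$, and $\delta$ lists a clique.
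\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unit}]
We turn $D_1\cup D_2$ into a gap instance. Let $n$ be its number of vertices, let $K\ge1$ bound all $|\beta_e|+|\gamma_e|$, and put $\eps=1/(20K^2n^2)$.

\emph{From lengths to affine maps.} For each arc $e$, define the increasing affine map
\[
f_e(y)=y-\eps\len_e(y-2).
\]
For a path $P=(e_1,\dots,e_k)$, let $f_P=f_{e_1}\circ\dots\circ f_{e_k}$. Each $f_e$ moves a point of $[-1,5]$ by at most $3\eps K$. So when $f_P$ is evaluated at $y\in[0,4]$, all intermediate values stay within $3\eps Kn\le3/20$ of $y$. It follows that
\[
|f_P(y)-y+\eps\len_P(y-2)|\le n\cdot\eps K\cdot3\eps Kn<\eps/4.
\]
Let $Y_v(y)$ be the maximum of $f_P(y)$ over all paths from $v$ to $t$. Then $Y_t(y)=y$, and $Y_v(y)=\max_{e=(v,w)}f_e(Y_w(y))$ for $v\ne t$. For $y\in[0,4]$,
\begin{equation}\label{eq:approx}
|Y_v(y)-y|\le3/20,\qquad |Y_v(y)-y+\eps\dist_v(y-2)|<\eps/4.
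\end{equation}

\emph{Construction.} Every vertex is a task. Task $s_1$ has reward $1$, and all others have reward $4\eta$. As before, the level of $v$ is $y_v=\alpha_vr_v/\eta$, so $y_v\in[0,4]$ for $v\ne s_1$. There are an agent $h$ and an agent $a_v$ for each $v\ne t$. Their utilities are
\begin{align*}
U_{h,s_1}&=\eta\,(y_{s_1}-3/2),&U_{h,s_2}&=\eta\,(y_{s_2}-3/2-\eps/2),\\
U_{a_v,v}&=\eta^2(y_v-1),&U_{a_v,w}&=\eta^2(f_e(y_w)-1)\quad\text{for each arc }e=(v,w).
\end{align*}
These arise from the probabilities $1$, $1$, $\eta$ and $\eta(1-\eps\gamma_e)$, with nonnegative costs. Every agent has at most three interests. The distinguished pair is $(h,s_1)$, and all other pairs have $W\le4\eta$.

\emph{Yes case.} Take $\lambda$ from Lemma~\ref{lem:paths} and set $y_v=Y_v(\lambda+2)$, which lies in $(3/2,4)$. Starting from $s_1$, follow arcs that attain the maximum in the recursion for $Y$ until $t$ is reached. Give $s_1$ to $h$, and give $w$ to $a_v$ for each arc $(v,w)$ of this path. Give every other task $v$ to $a_v$.

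Each $a_v$ has utility $\eta^2(y_v-1)>0$, and by the recursion no task offers it more. Agent $h$ has positive utility, and \eqref{eq:approx} gives $y_{s_1}>y_{s_2}-\eps/2$, so it is not envious. The revenue from $s_1$ is $1-\eta y_{s_1}\ge1/2$.

\emph{No case.} Suppose a feasible outcome gives $s_1$ to $h$, so that $y_{s_1}\ge3/2$. If a task $v\ne t$ with $y_v>1$ is held by an agent other than $a_v$, then (EF) forces $a_v$ to hold the head $w$ of an arc $e=(v,w)$ with $f_e(y_w)\ge y_v$. In particular, $y_w\ge y_v-3\eps K$. Starting from $s_1$, the levels thus stay above $5/4$, and the argument continues along a path of $D_1$ to $t$. So an agent of $D_1$ holds $t$, at a level $y\in(5/4,4]$, and
\[
y_{s_1}\le Y_{s_1}(y).
\]

Next we show, in reverse topological order, that each $v\ne t$ in $D_2$ is held by $a_v$ at a level $y_v\ge Y_v(y)$. By induction, every out-neighbor $w$ of $v$ is held by an agent other than $a_v$, at a level of at least $Y_w(y)$. So $a_v$ needs utility at least $\eta^2(Y_v(y)-1)$, which is positive by~\eqref{eq:approx}. The only listed task left for it is $v$, and the claim follows.

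Finally, $h$ does not envy the holder of $s_2$. Hence
\[
Y_{s_1}(y)\ge y_{s_1}\ge y_{s_2}-\eps/2\ge Y_{s_2}(y)-\eps/2.
\]
By~\eqref{eq:approx}, $\dist_{s_1}(y-2)<\dist_{s_2}(y-2)+1$. Lemma~\ref{lem:paths} shows that $G$ has a $\kappa$-clique.

The gap instance has size $2^{O(\kappa)}\nu^{O(1)}$. A polynomial-time approximation algorithm would therefore decide the clique problem within a bound of the same form.
\end{proof}

\section{Consequences for Envy-Free Pricing}

In unit-demand, unit-supply envy-free pricing, buyer $i$ has a value $v_{i,j}\ge0$ for item $j$. The seller chooses nonnegative prices and a matching. Each buyer must receive an option that maximizes value minus price, where the options are all items, sold or not, and buying nothing. The revenue is the sum of the prices of the sold items.

\begin{corollary}\label{cor:pricing}
If each of $n$ buyers has positive value for at most two items, a revenue-maximizing envy-free pricing can be computed with $O(n\log n)$ arithmetic operations and comparisons.
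\end{corollary}
\begin{proof}
We use the correspondence of \citet[Section~6]{CCY26}. Let $\bar v>0$ bound all values, and set $p_{i,j}=1$, $r_j=\bar v$, $c_{i,j}=\bar v-v_{i,j}$ and $d_i=1$. Identify the share $\alpha_j$ with the price $(1-\alpha_j)\bar v$. Then utilities and revenues agree, and a buyer is interested exactly in the items it values positively. Sold items cost at most $\bar v$. Unsold items can be given the price $\bar v$, which is share zero, and then no buyer prefers them. The two problems thus have the same optimum, and Theorem~\ref{thm:main} applies.
\end{proof}

\end{document}
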